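\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The symplectic Petrie problem in dimension eight}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that a closed, connected symplectic $8$-manifold $M$ with $b_2=b_4=1$ carries a nontrivial Hamiltonian circle action. We show that $M$ has the homotopy type and the Chern classes of $\CP^4$, and that the weights at the fixed components are those of a linear action. This answers Tolman's symplectic version of Petrie's conjecture in dimension eight, with no assumption on the fixed set.
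\end{abstract}

\maketitle

Consider a nontrivial Hamiltonian circle action on a closed, connected symplectic manifold $(M^{2n},\omega)$ whose even Betti numbers are those of $\CP^n$. In analogy with Petrie's conjecture, Tolman \cite{T} asked whether $M$ must have the integral cohomology groups of $\CP^n$, and whether its cohomology ring determines its Chern classes. She proved that both answers are yes for $n\leq 3$. Li and Tolman \cite{LT} did the same in all dimensions when there are exactly two fixed components; see also \cite{LOS}. For $n=4$, Godinho and Sabatini \cite{GS} and Jang and Tolman \cite{JT} settled the case of isolated fixed points. We treat all the other fixed sets, and so obtain

\begin{theorem}\label{main}
Let $(M^8,\omega)$ be a closed, connected symplectic manifold with $b_2(M)=b_4(M)=1$ and with a nontrivial Hamiltonian $S^1$ action. Then $M$ is homotopy equivalent to $\CP^4$, and
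$$H^*(M;\Z)=\Z[x]/(x^5),\qquad c(M)=(1+x)^5,$$
where $x$ is a positive multiple of $[\omega]$. Each fixed component has the integral cohomology ring of a complex projective space, and the weights at the fixed components agree with those of a linear $S^1$ action on $\CP^4$.
\end{theorem}

\begin{remark}
Nothing is assumed about the odd cohomology, the torsion or the stabilizers. The Grassmannian of planes in $\mathbb{C}^4$ shows that $b_4=1$ cannot be dropped. In dimensions $6$ and $10$ other rings occur: for example those of the quadrics, and those of the Fano threefolds $V_5$ and $V_{22}$ (\cite{T}, \cite{Mc}). We do not address Tolman's question in dimensions above eight.
\end{remark}

We fix some notation. We may assume that the action is effective, and that $[\omega]$ generates the image of $H^2(M;\Z)$ in $H^2(M;\R)$. Choose an invariant compatible almost complex structure. Let $\phi$ be the moment map; the weights at its minimum are positive. After adding a constant to $\phi$, the action lifts to a line bundle $L$ such that $x=c_1(L)$ maps to $[\omega]$, and such that the equivariant Chern class $\tilde x$ of $L$ satisfies
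$$\tilde x|_F=x|_F-a_Fu,\qquad a_F=\phi(F)\in\Z,$$
on each fixed component $F$. Here $u$ generates $H^2(BS^1;\Z)$.

Put $m_F=\frac12\dim F+1$. The normal bundle of $F$ is the sum of its weight bundles $N_{F,w}$. Let $N_F^-$ and $N_F^+$ be its negative and positive parts, let $\lambda_F=\rk N_F^-$, and let $\Gamma_F$ be the sum of the weights at $F$. Weights are always counted with multiplicity. Define the integer $\iota$ by $c_1(M)=\iota x$ modulo torsion. The equivariant first Chern class is then rationally $\iota\tilde x+cu$ for a constant $c$, so
\begin{equation}\label{gamma}
\Gamma_F=c-\iota a_F .
\end{equation}
Comparing the minimum with the maximum shows that $\iota\geq1$. Most of the work is to prove that $\iota=5$.

Every component $Z$ of the fixed set $M^{\Z_w}$ of $\Z_w\subset S^1$ is again a closed Hamiltonian $S^1$ manifold. In particular, exactly one fixed component is a local minimum of $\phi|_Z$, and exactly one is a local maximum. The weights of $TM$ at any two fixed points of $Z$ agree modulo $w$.

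The first lemma is due to Tolman \cite{T}. We include the proof for convenience. We write $e(\cdot)$ for the equivariant Euler class.

\begin{lemma}\label{morse}
\textup{(a)} The fixed components lie on different levels of $\phi$, and
$$\sum_F m_F=5,\qquad \lambda_F=\sum_{a_{F'}<a_F}m_{F'},\qquad b_{2j}(F)=1\quad(0\leq j<m_F).$$
Moreover, in $H^*(F;\Q)[u]$,
\begin{equation}\label{euler}
\prod_{\pm(a_{F'}-a_F)>0}\bigl(x+(a_{F'}-a_F)u\bigr)^{m_{F'}}=\kappa_F^\pm\, e(N_F^\pm)
\end{equation}
for positive rational numbers $\kappa_F^\pm$.

\textup{(b)} Suppose that all fixed components have torsion-free cohomology. Then so does $M$. Let $D_j>0$ be the divisibility of $x^j$ in $H^{2j}(M;\Z)$, and put $D=D_2$. Then
$$(D_0,\dots,D_4)=(1,1,D,D^2,D^2),\qquad \kappa_F^\pm=D_{\rk N_F^\pm}.$$
If $\dim F>0$, then $x|_F$ is $D_{\lambda_F+1}/D_{\lambda_F}$ times a generator of $H^2(F;\Z)$.
\end{lemma}

\begin{proof}
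We use the following facts (\cite{K}, \cite{TW}). They hold over $\Q$, and they hold over $\Z$ if the fixed components have torsion-free cohomology. For each $F$ and each element $h$ of a homogeneous basis of $H^*(F)$, there is a class $\tau_{F,h}\in H^*_{S^1}(M)$ which restricts to $h\,e(N_F^-)$ on $F$ and vanishes on the other fixed components on or below the level of $F$. These classes form a basis of $H^*_{S^1}(M)$ over $H^*(BS^1)$, and their images form a basis of $H^*(M)$. A class vanishing on all fixed components below a given level involves only the basis elements on or above that level.

(a) The even Betti numbers of the fixed set add up to $5$. Those of $F$ add up to at least $m_F$, so $\sum m_F\leq5$. The class
$$\beta_F=\prod_{a_{F'}<a_F}(\tilde x+a_{F'}u)^{m_{F'}}$$
vanishes on the components below $F$ and is nonzero on $F$. Hence $\beta_F|_F$ is a nonzero multiple of $e(N_F^-)$. Applying this to the reversed action as well, we get
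$$\lambda_F\leq\sum_{a_{F'}<a_F}m_{F'},\qquad 5-m_F-\lambda_F\leq\sum_{a_{F'}>a_F}m_{F'}.$$
Adding the two shows that all the inequalities used are equalities. This proves (a); the sign of $\kappa_F^\pm$ is read off from the top power of $u$.

(b) The values of the $D_j$ follow from Poincar\'e duality. For degree reasons, $\beta_F=\kappa_F^-\tau_{F,1}$. Setting $u=0$ gives $\kappa_F^-=D_{\lambda_F}$, and reversing the action gives $\kappa^+_F$. If $h$ generates $H^2(F;\Z)\cong\Z$, then $\beta_F(\tilde x+a_Fu)=k\tau_{F,h}+k'u\tau_{F,1}$ with integers $k,k'$, and $|k|=D_{\lambda_F+1}$. Restriction to $F$ gives $k'=0$ and $D_{\lambda_F}x|_F=kh$.
\end{proof}

From now on $F_0,F_1,\dots$ are the fixed components in increasing order of $\phi$, and we write $a_i$, $m_i$, $\Gamma_i$, $N_{i,w}$, $N_i^\pm$ for their data. We call $(m_0,m_1,\dots)$ the \emph{type} of the action. Up to reversing the action, the type is $(1,1,1,1,1)$ or one of
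\begin{equation}\label{types}
\begin{gathered}
(4,1),\quad(3,2),\quad(3,1,1),\quad(1,3,1),\\
(1,2,2),\quad(1,2,1,1),\quad(2,1,2),\quad(2,1,1,1).
\end{gathered}
\end{equation}

The next two lemmas come from the fixed point formula \cite{AS}. Let $E$ be an equivariant complex vector bundle over a closed almost complex $S^1$ manifold $X$, and put $\Ind(X,E)=\int_X\ch(E)\Td(X)$. The formula says that
\begin{equation}\label{fpf}
\Ind_t(X,E)=\sum_F\int_F\frac{\ch_t(E|_F)\Td(F)}{\prod(1-t^we^{-y})}
\end{equation}
is a Laurent polynomial in $t$, with value $\Ind(X,E)$ at $t=1$. The product runs over the equivariant Chern roots $y+wu$ of the normal bundle of $F$, and a root $y+wu$ of $E|_F$ contributes $t^{-w}e^{y}$ to $\ch_t$.

\begin{lemma}\label{vanish}
\textup{(Compare \cite{H1}, \cite{H2}.)} We have $\Ind_t(M,L^{-k})=0$ for $0<k<\iota$. Consequently $\iota\leq5$, and if $\iota=5$ then $\int_Mx^4=\int_M\Td(M)$.
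\end{lemma}

\begin{proof}
Write $\Gamma_F=S^+-S^-$, where $S^+$ is the sum of the positive weights at $F$, and put $\theta=k/\iota\in(0,1)$. By \eqref{gamma}, the contribution of $F$ to $t^{c\theta}\Ind_t(M,L^{-k})$ is $O(t^{\theta S^++(1-\theta)S^-})$ as $t\to0^+$, and it is $O(t^{-(1-\theta)S^+-\theta S^-})$ as $t\to+\infty$. Both limits are zero, so the Laurent polynomial vanishes. Now $k\mapsto\Ind(M,L^k)$ is a polynomial of degree $4$ with leading coefficient $\frac1{24}\int_Mx^4$, and it has the zeros $-1,\dots,1-\iota$. So $\iota\leq5$. If $\iota=5$, the polynomial is $\binom{k+4}{4}\int_Mx^4$; set $k=0$.
\end{proof}

For a bundle $E$ over $X$, define
$$P(X,E)=\sum_p(-s)^p\Ind(X,\Lambda^pT^*X\otimes E),$$
and write $P(X)$ if $E$ is the trivial line bundle. The value of $P(X,E)$ at $s=1$ is $\chi(X)\rk E$, and $P(X)$ is unchanged under $P(s)\mapsto s^{\dim X/2}P(1/s)$; see \cite{Hi}. Part (a) below is the rigidity of the $\chi_y$-genus \cite{Ko}. For isolated fixed points, (b) goes back to Hattori \cite{H2}, and relations like (c) on the submanifolds $M^{\Z_w}$ appear in \cite{T} and \cite{JT}.

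\begin{lemma}\label{rigid}
\textup{(a)} $P(M)=\sum_Fs^{\lambda_F}P(F)$.

\textup{(b)} For every $w\geq1$, we have $\sum_F\chi(F)\,(\rk N_{F,w}-\rk N_{F,-w})=0$.

\textup{(c)} For $w\geq1$, let $Z_w$ be the component of $M^{\Z_w}$ containing $F_0$. Then
$$\Ind(F_0,N_{0,w}^*)=\sum_F\Ind(F,N_{F,-w}),$$
where $F$ runs over the fixed components in $Z_w$ at which exactly one negative weight is divisible by $w$.
\end{lemma}

\begin{proof}
Let $Z$ be any component of $M^{\Z_w}$, and apply \eqref{fpf} to $\sum(-s)^p\Lambda^pT^*Z$. A normal root $y+vu$ gives the factor $(1-st^ve^{-y})/(1-t^ve^{-y})$. This is bounded as $t\to0$ and as $t\to\infty$, so the sum does not depend on $t$. Near $t=0$ the factor is
$$1+(1-s)t^ve^{-y}+\cdots\quad(v>0),\qquad s-(1-s)t^{|v|}e^{y}+\cdots\quad(v<0).$$
For $Z=M$, the constant term gives (a). In general all weights of $Z$ are multiples of $w$. So the vanishing of the coefficient of $t^w$, divided by $1-s$, reads
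$$\sum_{F\subset Z}\Bigl(s^{\mu_F}P(F,N_{F,w}^*)-s^{\mu_F-1}P(F,N_{F,-w})\Bigr)=0,$$
where $\mu_F$ is the number of negative weights of $Z$ at $F$. Set $s=1$ and sum over all $Z$ to get (b). Take $Z=Z_w$ and set $s=0$ to get (c).
\end{proof}

We now determine the topology of the fixed components. One type has to be handled separately.

\begin{lemma}\label{twoonetwo}
If the type is $(2,1,2)$, then $\iota=5$ and both fixed surfaces are spheres.
\end{lemma}

\begin{proof}
A surface of genus $g$ has $P=(1-g)(1+s)$. By Lemma~\ref{rigid}(a) and the symmetry of $P(M)$, the surfaces $F_0$ and $F_2$ have the same genus $g$, and $\int_M\Td(M)=1-g$. If $\iota=5$, Lemma~\ref{vanish} gives $1-g>0$. So it suffices to prove $\iota=5$.

Put $\alpha=a_1-a_0$ and $\beta=a_2-a_1$. By Lemma~\ref{morse}, $x$ has degree $1$ on both surfaces. The products of the negative and of the positive weights at the point $F_1$ are $\alpha^2/D$ and $\beta^2/D$. The products of the absolute values of the weights at $F_0$ and at $F_2$ are
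\begin{equation}\label{products}
\alpha(\alpha+\beta)^2/D^2\qquad\text{and}\qquad\beta(\alpha+\beta)^2/D^2 .
\end{equation}
The next coefficient of \eqref{euler} at $F_0$ gives
\begin{equation}\label{degrees}
\sum_w\frac{\deg N_{0,w}}{w}=\frac1\alpha+\frac2{\alpha+\beta}.
\end{equation}
Lemma~\ref{rigid}(b) says that, for all $w\geq 1$,
\begin{equation}\label{balance}
(2-2g)(\rk N_{0,w}-\rk N_{2,-w})=\rk N_{1,-w}-\rk N_{1,w}.
\end{equation}
In particular the right side is even, which leaves two cases.

\emph{Case 1: the weights at $F_1$ are $-w,-w,v,v$ with $v\neq w$.} Then $\alpha=\rho w$ and $\beta=\rho v$, where $\rho=\sqrt D$ is rational, hence an integer. By \eqref{balance}, $g$ is $0$ or $2$. Moreover, the absolute values of the weights at the two surfaces are $\{w,z,z'\}$ and $\{v,z,z'\}$, in some order. By \eqref{products}, the first of these belongs to $F_0$, and $zz'=(w+v)^2/\rho$. Equation \eqref{gamma} gives
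$$3w-2v+z+z'=\iota\rho w,\qquad 3v-2w+z+z'=\iota\rho v .$$
Hence $\iota\rho=5$ and $z+z'=2(w+v)$. It follows that $(z-z')^2=4(w+v)^2(1-1/\rho)$. Since $4/5$ is not a rational square, $\rho=1$ and $\iota=5$.

\emph{Case 2: the weights at $F_1$ are $\pm w,\pm w'$ with $w\geq w'>0$.} Then $\alpha=\beta$. Suppose that $Z$ is an invariant symplectic $4$-dimensional submanifold which contains $F_0$ and $F_2$, with normal weights $k$ and $-k$. Suppose also that either $F_1\not\subset Z$, or the weights of $Z$ at $F_1$ are $\pm k$; put $\epsilon=0$ or $\epsilon=1$ accordingly. Let $\nu$ be the self-intersection number of $F_0$ in $Z$. The localization formula \cite{AB} for $\int_Z(\tilde x+a_2u)=0$ reads
$$\Bigl(\frac1k-\frac{2\alpha\nu}{k^2}\Bigr)-\frac{\epsilon\alpha}{k^2}-\frac1k=0 .$$
So $2\nu+\epsilon=0$, which forces $\epsilon=0$ and $\nu=0$.

If $w>w'$, the component of $M^{\Z_w}$ through $F_1$ is $4$-dimensional, and its extrema are $F_0$ and $F_2$. The group $S^1/\Z_w$ acts effectively on it, so the normal weights at the extrema are $w$ and $-w$. This is a submanifold as above with $\epsilon=1$, which is impossible. Hence $w=w'$, and $w=1$ by effectiveness.

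Thus $D=\alpha^2$, and the weights at $F_0$ have product $4/\alpha$ and sum $\iota\alpha$. If $\alpha=4$, they are $1,1,1$, and $4\iota=3$, which is absurd. If $\alpha=2$, they are $1,1,2$, and $\iota=2$. In this case the component of $M^{\Z_2}$ through $F_0$ is a submanifold as above, so $\deg N_{0,2}=0$. Then $\deg N_{0,1}=1$ by \eqref{degrees}, and $\iota=\int_{F_0}c_1(M)=3-2g$ is odd, a contradiction. Hence $\alpha=1$. The weights at $F_0$ are $1,1,4$ or $1,2,2$, so $\iota$ is $6$ or $5$. By Lemma~\ref{vanish}, $\iota=5$.
\end{proof}

For the other types we quote two results. The first is Li's theorem \cite{L}: a closed, connected Hamiltonian $S^1$ manifold has the same fundamental group as its minimum and as its maximum. The second is due to Ohta and Ono \cite{OO}: a closed symplectic $4$-manifold whose first Chern class is a positive multiple of the symplectic class is diffeomorphic to a del Pezzo surface. In particular it is simply connected.

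\begin{lemma}\label{components}
Every fixed component is simply connected and has the integral cohomology ring of a complex projective space. Hence $M$ is simply connected, it has the integral cohomology groups of $\CP^4$, and $P(M)=1+s+s^2+s^3+s^4$.
\end{lemma}

\begin{proof}
A $4$-dimensional fixed component has $b_2=1$, so it is enough to show that it is simply connected. If its first Betti number is $2q$, then its signature is $1$, its Euler characteristic is $3-4q$, and
$$P=(1-q)+(1-2q)s+(1-q)s^2 .$$
Write $P(M)=\sum n_js^j$. Then $n_0=n_4$ and $n_1=n_3$. We go through the list \eqref{types}, using Lemma~\ref{rigid}(a). Type $(2,1,2)$ is covered by Lemma~\ref{twoonetwo}.

In types $(2,1,1,1)$, $(1,2,1,1)$ and $(1,2,2)$, the two equations force every fixed surface to have genus $0$. In type $(3,2)$ they read $1-q=1-g$ and $1-2q=1-g$, so the maximum is a sphere. Thus in types $(3,2)$ and $(3,1,1)$ the minimum is simply connected, by Li's theorem.

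In type $(4,1)$ the normal weight at $F_0$ is $1$, by effectiveness. So for $w\geq2$ the component of $M^{\Z_w}$ through $F_1$ cannot contain $F_0$, and it is a single point. Hence all weights at $F_1$ equal $-1$. A regular level set is therefore $S^7$ with the Hopf action. It is also the unit normal bundle of $F_0$, so $F_0\cong\CP^3$.

In type $(1,3,1)$ the weights at $F_1$ are $-w$ and $v$, with $v$ and $w$ coprime. If $w\geq2$, the component of $M^{\Z_w}$ containing $F_1$ has maximum $F_1$, and its minimum is the point $F_0$. So $F_1$ is simply connected by Li's theorem. The case $v\geq2$ is symmetric. Let $v=w=1$, and put $\alpha=a_1-a_0$ and $\beta=a_2-a_1$. By \eqref{euler}, we have $c_1(N_1^-)=x/\alpha$ and $c_1(N_1^+)=x/\beta$ rationally. By \eqref{gamma}, $\iota\alpha=\Gamma_0\geq4$ and $\iota\beta=-\Gamma_2\geq4$. Hence
$$c_1(F_1)=(\iota-1/\alpha-1/\beta)\,x$$
is a positive multiple of $x$, and the theorem of Ohta and Ono applies.

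The statements about $M$ follow from Li's theorem, the basis in the proof of Lemma~\ref{morse}, and Lemma~\ref{rigid}(a).
\end{proof}

The Chern number relations in the last lemma are well known; see \cite{W}, \cite{LW} and \cite{GS}.

\begin{lemma}\label{chern}
Either $\iota=1$ and $5$ divides $D$, or $\iota=5$. In the second case, $H^*(M;\Z)=\Z[x]/(x^5)$ and $c(M)=(1+x)^5$.
\end{lemma}

\begin{proof}
We identify $H^8(M;\Z)$ with $\Z$. By Lemma~\ref{components} we have $c_4=5$. The coefficients of $1$ and $s$ in $P(M)$ give
\begin{align*}
-c_1^4+4c_1^2c_2+3c_2^2+c_1c_3-c_4&=720,\\
-c_1^4+4c_1^2c_2+3c_2^2-14c_1c_3-31c_4&=-180 .
\end{align*}
Hence $c_1c_3=50$ and $3c_2^2+4c_1^2c_2-c_1^4=675$. So $\iota$ divides $50$, and $\iota\in\{1,2,5\}$ by Lemma~\ref{vanish}.

Write $x^2=D\eta$ and $c_2=\gamma\eta$, where $\eta$ generates $H^4(M;\Z)$ and $\eta^2=1$. With $A=\iota^2D$, the second relation becomes
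\begin{equation}\label{pell}
(3\gamma+2A)^2-7A^2=2025 .
\end{equation}
Since $7$ is not a square modulo $5$, the number $A$ is divisible by $5$. So $5$ divides $D$ unless $\iota=5$. If $\iota=2$, Lemma~\ref{vanish} gives
$$0=24\Ind(M,L^{-1})=x^4-x^2c_2+24=D(D-\gamma)+24,$$
which is impossible modulo $5$.

If $\iota=5$, then $D^2=x^4=1$ by Lemma~\ref{vanish}, so the powers of $x$ generate $H^*(M;\Z)$. Equation \eqref{pell} gives $3\gamma+50=\pm80$, so $\gamma=10$. Finally $c_3=10x^3$ and $c_4=5x^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that $\iota=5$. In type $(1,1,1,1,1)$ this is the theorem of \cite{GS} and \cite{JT}: a closed symplectic $8$-manifold with a Hamiltonian circle action with exactly five fixed points has the cohomology ring and the Chern classes of $\CP^4$. In type $(2,1,2)$ it is Lemma~\ref{twoonetwo}. For the other types, by Lemma~\ref{chern}, we may assume that $\iota=1$ and $D\geq5$, and we look for a contradiction.

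\medskip
\emph{Types $(4,1)$, $(3,2)$ and $(3,1,1)$.} By Lemma~\ref{morse}, $x$ restricts to a generator of $H^2(F_0;\Z)$. By Lemma~\ref{components}, $x^2$ then restricts to a generator of $H^4(F_0;\Z)\cong\Z$. So $D=1$, a contradiction.

\medskip
\emph{Types $(1,3,1)$, $(1,2,2)$ and $(1,2,1,1)$.} By Lemma~\ref{morse}, the line bundle $N_1^-$ has weight $-w$, where $w=a_1-a_0$. Its Chern class is $x|_{F_1}=Dh$, where $h$ is the positive generator of $H^2(F_1;\Z)$. If $F_1$ is a sphere, then $\Ind(F_1,N_1^-)=D+1$. If $\dim F_1=4$, then $c_1(F_1)=\pm3h$ and $\Ind(F_1,N_1^-)=1+D(D\pm3)/2$. In both cases the index is at least $6$.

Apply Lemma~\ref{rigid}(c) with this $w$. Since $F_0$ is a point, the left side is at most $4$. The component of $M^{\Z_w}$ containing $F_1$ has its minimum below $F_1$, so it is $Z_w$. Thus $F_1$ contributes at least $6$ to the right side. Isolated fixed points contribute nonnegative numbers. The surface $F_2$ in type $(1,2,2)$ does not occur in the sum: otherwise $Z_w$ would be $4$-dimensional, with the two local maxima $F_1$ and $F_2$. This is a contradiction.

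\medskip
\emph{Type $(2,1,1,1)$.} Here $F_0$ is a sphere on which $x$ has degree $1$. The points $F_1,F_2,F_3$ have $2,3,4$ negative weights. Call a negative weight $-w$ at $F_j$ \emph{special} if $F_j\subset Z_w$ and no other negative weight at $F_j$ is divisible by $w$. By Lemma~\ref{rigid}(c), the number of points at which $-w$ is special equals
$$\rk N_{0,w}-\deg N_{0,w}.$$
Since $1=\int_{F_0}c_1(M)=2+\sum_w\deg N_{0,w}$, there are exactly four special weights in total.

If $-w$ is special at $F_j$, then $N_{0,w}\neq0$, so $w$ is a weight at $F_0$. Hence $\dim Z_w\geq4$, and $w$ divides a positive weight at $F_j$. So $F_3$ has no special weight. As $F_1$ has at most two, $F_2$ has at least two, say $-z_1$ and $-z_2$. Write the weights at $F_2$ as
$$-z_1,\quad -z_2,\quad -r,\quad v .$$
Neither of $z_1,z_2$ divides the other or divides $r$, and both divide $v$. In particular
\begin{equation}\label{big}
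v\geq2\max(z_1,z_2)>z_1+z_2 .
\end{equation}
Both $Z_{z_1}$ and $Z_{z_2}$ are $4$-dimensional. So the weights at $F_0$ are $z_1,z_2,z_3$, where $z_3$ is divisible by neither $z_1$ nor $z_2$.

No negative weight at $F_2$ is divisible by $v$. So the component of $M^{\Z_v}$ through $F_2$ is a sphere, with maximum $F_3$. The weights at $F_3$ are therefore $-v,-y_1,-y_2,-r'$, where $y_i\equiv z_i$ and $r'\equiv r$ modulo $v$. Note that $y_i\geq z_i$ and that $z_i$ divides $y_i$. By Lemma~\ref{morse}, $v=a_3-a_2$. Hence $\Gamma_2-\Gamma_3=v$ by \eqref{gamma}, that is,
\begin{equation}\label{r}
r=v+r'+(y_1-z_1)+(y_2-z_2)>v .
\end{equation}
So $r$ does not divide $v$, and $-r$ is not special. Therefore both negative weights at $F_1$ are special. They are two different elements of $\{-z_1,-z_2,-z_3\}$. After interchanging the indices $1$ and $2$ if necessary, they are $-z_1$ and $-z'$, with $z'\in\{z_2,z_3\}$.

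By \eqref{big} and \eqref{r}, the component of $M^{\Z_r}$ through $F_2$ is also a sphere. Its minimum is an isolated fixed point, so it is $F_1$. Hence the weights at $F_1$ are $-z_1,-z',r,v'$ for some $v'>0$, and as multisets
\begin{equation}\label{cong}
\{-z',v'\}\equiv\{-z_2,v\}\pmod r .
\end{equation}
Lemma~\ref{rigid}(b) gives the equality of multisets
$$\{z_1,z_1,z_2,z_2,z_3,z_3,r,v',v\}=\{z_1,z',z_1,z_2,r,v,y_1,y_2,r'\},$$
or, after cancelling,
$$\{z_2,z_3,z_3,v'\}=\{z',y_1,y_2,r'\}.$$
Since $z_1$ divides $y_1$, we must have $y_1=v'$. Since $z_2$ divides $y_2$, we then have $y_2=z_2$, and so $z'=r'=z_3$. Now \eqref{r} reads
$$r=v+z_3+v'-z_1 .$$
In particular $z_2,z_3,v,v'$ are all smaller than $r$. Since $z_2\neq z_3$, the congruence \eqref{cong} forces $r=v+z_3$ and $r=v'+z_2$. The first equation gives $v'=z_1$. The second then gives $r=z_1+z_2$, which contradicts \eqref{big} and \eqref{r}.

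\medskip
So $\iota=5$ in every type, and Lemma~\ref{chern} gives the cohomology ring and the Chern classes. The class $x$ is induced by a map $M\to\CP^4$, which is an isomorphism on integral cohomology. Since $M$ is simply connected, this map is a homotopy equivalence. The claim about the fixed components is in Lemma~\ref{components}.

It remains to find the weights at $F_i$. We have $\Ind_t(M,L^{-k})=0$ for $1\leq k\leq4$. For $k=0$ the index is the constant $1$, by the proof of Lemma~\ref{rigid}. Hence
$$(1-t^{a_i}L^{-1})^{m_i-1}\prod_{j\neq i}(1-t^{a_j}L^{-1})^{m_j}$$
has index $1$. Only $F_i$ contributes to \eqref{fpf} for this class, and $\int_{F_i}x^{m_i-1}=1$ by Lemmas \ref{morse} and \ref{components}. So the weights $w$ at $F_i$ satisfy
$$\prod_w(1-t^w)=\prod_{j\neq i}(1-t^{a_j-a_i})^{m_j}.$$
Compare them with the numbers $a_j-a_i$, $j\neq i$, each taken $m_j$ times. The zeros at the roots of unity show that the two multisets agree up to signs. The orders at $t=0$ and $t=\infty$ show that their negative parts have equal sums, and so do their positive parts. By Lemma~\ref{morse}, these parts also have equal sizes and equal products. One of the two parts has at most two elements, so it is determined by these data. Hence the two multisets are equal. These are the weights of the linear action on $\CP^4$ in which the exponent $a_j$ occurs $m_j$ times.
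\end{proof}

\begin{remark}
The relations in the proof of Lemma~\ref{chern} do not rule out $\iota=1$ by themselves: equation \eqref{pell} also has the solution $A=15$, $\gamma=10$. The theorem of Ohta and Ono, which rests on Seiberg--Witten theory, is used only for type $(1,3,1)$ with normal weights $\pm1$ at the middle component.
\end{remark}

\end{document}
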